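\documentclass{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\one{{\mathbf 1}}
\def\udim{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[The bar automorphism and composition series]
{The bar automorphism and composition series of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and elementary proof is given of the theorem of Caldero and Reineke which
identifies the coefficients of the bar automorphism on a PBW basis with numbers of
points in slices to orbits of Dynkin quiver representations. It consists in
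averaging the number of composition series over upper and over lower block
triangular representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_v(\g)^+$ be the positive part of the quantized enveloping algebra of a
simply laced semisimple Lie algebra. Its canonical basis, due to G.~Lusztig
\cite{L1}, is determined by the matrix of the bar automorphism on a PBW basis.

In C.~M.~Ringel's realization of $U_v(\g)^+$ as the Hall algebra of a Dynkin quiver
\cite{R3}, a PBW basis is indexed by the orbits $\cO_M$ in the representation
spaces of the quiver. P.~Caldero and M.~Reineke \cite[Theorem 3.4]{CR} found that
the normalized entries $\overline{\Omega_{M,N}}$ of this matrix count the points of
$\cO_M$, over a finite field, in a graded slice $N+E_N$ transversal to $\cO_N$.
Y.~Lan, Y.~Wu and J.~Xiao \cite[Section 3]{LWX} have extended this to
symmetrizable finite types, using quivers with automorphisms.

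The proof in \cite{CR} expresses both sides by a generalized Hall polynomial and
orders of automorphism groups. On the geometric side, this takes a generalization
of Riedtmann's formula, obtained from quiver analogues of orbital varieties. The
algebraic side refines a calculation of Caldero and R.~Schiffler
\cite[Proposition 3.1]{CS}. It relies on Green's description of the inner product
of $U_v(\g)^+$, on the adjoint of the bar automorphism, and on the theorem that the
dual PBW elements attached to powers of an indecomposable lie in the dual canonical
basis.

The proof below needs none of these ingredients. We test the theorem on monomials
in the generators, which are fixed by the bar automorphism and which count
composition series. It then says that \emph{averaging the number of composition
series of a given type over $N+E_N$ amounts to replacing $q$ by $q^{-1}$ in their
number at $N$}, up to an explicit power of $q$ (Proposition \ref{reciprocity}).
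Now the mean over the slice is a mean over upper block triangular representations,
and the value at $N$ is a mean over lower block triangular ones (Lemma
\ref{slice}). A single count of lines gives both means (Lemma \ref{count}). This
is done in section 2. In section 3, we see that $q\mapsto q^{-1}$ exchanges the two
formulas term by term, and we deduce the theorem (Theorem \ref{main}). Apart from
textbook facts on Dynkin quivers, we quote only what is required to define
$\Omega_{M,N}$, namely the existence of the generic Hall algebra and of its bar
automorphism. Even the polynomiality of $\overline{\Omega_{M,N}}$ comes out of the
proof.

The lemmas, all proved here, have precedents. Lemma \ref{count} is a counting form
of Lusztig's restriction formula \cite[9.2]{L2} and a special case of Green's
formula \cite{G}; dually, it is the multiplicativity of the flag counting
characters of A.~Berenstein and D.~Rupel \cite{BR,Ru}. Lemma \ref{slice} is a weak
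form of \cite[Proposition 2.5]{CR}, from which we take the induction on the
distance to the diagonal. The inequality in Lemma \ref{split} is familiar from
A.~Schofield's work \cite{S}, and Lemma \ref{span} is due to Ringel. Lemma
\ref{rigid} could also be read off from the unitriangularity of the bar
automorphism \cite{L1}. Finally, the idea of reversing the order of the isotypic
summands of $N$ is present, for dual PBW elements, in \cite{CS}.

\section{Mean values over block triangular representations}

\subsection{}\label{facts}
Let $Q$ be a quiver with vertex set $I$, all of whose connected components are of
type $A$, $D$ or $E$, and let $k=\F_q$. For an $I$-graded $k$-space $V$ of
dimension type $d\in\N I$, put $|d|=\sum_id_i$ and
$$R_d=\bigoplus_{\alpha:i\to j}\Hom_k(V_i,V_j),\qquad
\g_d=\bigoplus_i\End_k(V_i),\qquad G_d=\prod_iGL(V_i).$$
The points of $R_d$ isomorphic to a representation $M$ form a $G_d$-orbit $\cO_M$.
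We write $S_i$ for the simple representation at $i$, and
$\langle d,d'\rangle=\sum_id_id'_i-\sum_{\alpha:i\to j}d_id'_j$ for the Euler form.
A representation $X$ is \emph{rigid} if $\Ext^1(X,X)=0$. We use the following
standard facts, see \cite{R1,DDPW}.

(a) The category of representations is hereditary. The map
$$\bigoplus_i\Hom_k(X_i,Y_i)\to\bigoplus_{\alpha:i\to j}\Hom_k(X_i,Y_j),\qquad
\xi\mapsto(\xi_jX_\alpha-Y_\alpha\xi_i)_\alpha$$
has kernel $\Hom(X,Y)$ and cokernel $\Ext^1(X,Y)$. In particular,
$$\langle\udim X,\udim Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).$$

(b) The indecomposables correspond to the positive roots, and the dimensions of
$\Hom$ and $\Ext^1$ between them do not depend on $k$. They can be numbered
$I_1,\ldots,I_\nu$ so that
\begin{equation}\label{directed}
\Hom(I_t,I_s)=0\ \text{ for } s<t,\qquad \Ext^1(I_s,I_t)=0\ \text{ for } s\leq t.
\end{equation}

(c) In each dimension type there is exactly one rigid isoclass.

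\subsection{}\label{blocks}
Fix a decomposition $V=V^1\oplus\cdots\oplus V^\nu$ of graded spaces and a point
$N=N_1\oplus\cdots\oplus N_\nu$ of $R_d$. For the moment, $N_s$ is an arbitrary
representation on $V^s$. Let $R_d^{s,t}\subset R_d$ and $\g_d^{s,t}\subset\g_d$ be
the blocks of maps from $V^s$ to $V^t$. Put
$$R_d^+=\bigoplus_{s>t}R_d^{s,t},\qquad R_d^-=\bigoplus_{s<t}R_d^{s,t},$$
and define $\g_d^\pm$ likewise. The subgroup $1+\g_d^\pm$ of $G_d$ preserves
$N+R_d^\pm$. The mean value of a function $f$ on a finite set $Y$ is denoted by
$\mu(f;Y)=|Y|^{-1}\sum_{y\in Y}f(y)$.

Let $w=(i_1,\ldots,i_n)$ be a word in $I$; its weight is $\sum_ai_a\in\N I$. For a
representation $X$, let $P_w(X)$ be the number of chains of subrepresentations
$$0=X^0\subset X^1\subset\cdots\subset X^n=X,\qquad X^a/X^{a-1}\simeq S_{i_a}.$$
It is zero unless $w$ has weight $\udim X$. A \emph{colouring} of $w$ is a map
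$c:\{1,\ldots,n\}\to\{1,\ldots,\nu\}$, and $w_{c,s}$ is the subword formed by the
letters of colour $s$. Set
$$h(w)=\sum_{a<b}\langle i_a,i_b\rangle,\quad
h^+(c)=\sum_{\substack{a<b\\ c(a)>c(b)}}\langle i_a,i_b\rangle,\quad
h^-(c)=\sum_{\substack{a<b\\ c(a)<c(b)}}\langle i_a,i_b\rangle,$$
so that
\begin{equation}\label{pairs}
h(w)=h^+(c)+h^-(c)+\sum_sh(w_{c,s}).
\end{equation}

\begin{lemma}\label{count}
For every word $w$ of weight $d$, we have
$$\mu(P_w;N+R_d^\pm)=\sum_cq^{h^\pm(c)}\prod_sP_{w_{c,s}}(N_s),$$
where $c$ runs over the colourings of $w$.
\end{lemma}

\begin{proof}
Reversing the numbering of the blocks exchanges the two signs, so we treat the sign
$+$. We use induction on $n$, the case $n=0$ being trivial. Put $i=i_1$ and
$w'=(i_2,\ldots,i_n)$. The first step of a chain in $X$ is a line $L\subset V_i$
killed by $X$, that is, by all $X_\alpha$ with $\alpha$ starting at $i$. Hence the
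left hand side is the sum, over all lines $L\subset V_i$, of
$$\gamma(L)=|R_d^+|^{-1}\sum_{X\in N+R_d^+,\ XL=0}P_{w'}(X/L).$$

The function $\gamma$ is constant on the orbits of $1+\g_d^+$. Let $d^{<s}$ be the
dimension type of $V^{<s}=\bigoplus_{t<s}V^t$. The orbit of a line
$ku\subset V_i^s$ consists of the $q^{d^{<s}_i}$ lines $k(u+u')$ with
$u'\in V^{<s}_i$. Thus the lines contained in one of the $V_i^s$ form a system of
representatives of the orbits.

Let $L\subset V_i^s$ and $x\in R_d^+$. Then $N+x$ kills $L$ if and only if both
$N_s$ and $x$ do. The $x$ which kill $L$ form a subspace of codimension
$\sum_{\alpha:i\to j}d^{<s}_j$ in $R_d^+$, and this subspace maps linearly onto the
space $R^+_{d-i}$ attached to $V/L$. Therefore
$$\mu(P_w;N+R_d^+)=\sum_sq^{\langle i,d^{<s}\rangle}
\sum_{L\subset V_i^s,\ N_sL=0}\mu(P_{w'};N/L+R^+_{d-i}).$$
By induction, the last mean is a sum over the colourings $c'$ of $w'$. Extend $c'$
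to a colouring $c$ of $w$ by giving the first letter the colour $s$. Summation over
$L$ turns the factor $P_{w'_{c',s}}(N_s/L)$ into $P_{w_{c,s}}(N_s)$, and the other
factors do not depend on $L$. In a nonzero term, the letters of colour less than
$s$ have total weight $d^{<s}$, so that
$\langle i,d^{<s}\rangle+h^+(c')=h^+(c)$. This gives the formula.
\end{proof}

\subsection{}\label{complement}
From now on, $N_s$ is a direct sum of copies of $I_s$; every $N\in R_d$ has such a
decomposition. The tangent space $T_N$ to the orbit of $N$ is the image of
$$\phi:\g_d\to R_d,\qquad \phi(\xi)=\xi N-N\xi.$$
A \emph{graded complement} is a subspace $E_N=\bigoplus_{s,t}(E_N\cap R_d^{s,t})$
such that $R_d=T_N\oplus E_N$. By (a), $\phi$ maps $\g_d^{s,t}$ to $R_d^{s,t}$ with
cokernel $\Ext^1(N_s,N_t)$, which vanishes for $s\leq t$. So graded complements
exist, have dimension $\dim\Ext^1(N,N)$, and lie in $R_d^+$. We fix any one of
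them.

\begin{lemma}\label{slice}
For every $G_d$-invariant function $f:R_d\to\Q$, we have
$$\mu(f;N+R_d^+)=\mu(f;N+E_N),\qquad \mu(f;N+R_d^-)=f(N).$$
\end{lemma}

\begin{proof}
For the first formula, it suffices to show that all fibres of the map
$$\g_d^+\times E_N\to N+R_d^+,\qquad(\xi,x)\mapsto(1+\xi)(N+x)(1+\xi)^{-1}$$
have the same cardinality. The fibre over $N+y$ is given by the equation
$$\phi(\xi)+x=y+y\xi-\xi x.$$
Give the block $(s,t)$ the degree $s-t$. In degree $m\geq1$, the left hand side is
a surjective linear function of the degree $m$ components of $(\xi,x)$, and the
right hand side involves only components of $(\xi,x)$ of smaller degree. Solving
successively for $m=1,2,\ldots$, we find that the number of solutions is the
product of the cardinalities of the kernels of these linear functions. It does not
depend on $y$.

The second formula follows from the same argument, with $\g_d^-$ and $R_d^-$, the
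degree $t-s$, and $0$ in place of $E_N$.
\end{proof}

\subsection{}
The diagonal blocks $N_s$ are rigid. To handle them, we will need the following
observation.

\begin{lemma}\label{split}
A non-rigid representation $M$ of dimension type $d$ has a decomposition
$M=M'\oplus M''$ into nonzero summands such that
\begin{itemize}
\item[(i)] $\Ext^1(M',M'')=0$ and $\Hom(M'',M')=0$,
\item[(ii)] the rigid representation $X$ of dimension type $d$ has no
subrepresentation of dimension type $\udim M''$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=\bigoplus_rM_r$, with $M_r$ a sum of copies of $I_r$. By \eqref{directed},
there are $s>t$ with $\Ext^1(M_s,M_t)\neq0$. Put $M'=\bigoplus_{r\leq t}M_r$ and
$M''=\bigoplus_{r>t}M_r$. Then (i) holds, and
$$\langle\udim M'',\udim M'\rangle=-\dim\Ext^1(M'',M')<0.$$
On the other hand, for any subrepresentation $U\subset X$, heredity makes
$\Ext^1(U,X/U)$ a quotient of $\Ext^1(X,X)=0$. Hence
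$\langle\udim U,\udim X/U\rangle\geq0$, and (ii) follows.
\end{proof}

\section{Monomials and the bar automorphism}

\subsection{}
Let $v$ be an indeterminate. By (b), the set of isoclasses of dimension type $d$
does not depend on $k$. Let $\cH_d$ be the space of $\Q(v)$-valued functions on
this set, $1_M$ the characteristic function of the class of $M$, and $\one_d$ the
constant function $1$. By \cite{R2}, there are polynomials $F^X_{M,M'}$ with
integer coefficients such that, over every $\F_q$, the number of $U\subset X$ with
$X/U\simeq M$ and $U\simeq M'$ is $F^X_{M,M'}(q)$. They define two associative
products on $\cH=\bigoplus_d\cH_d$:
$$1_M\circ1_{M'}=\sum_XF^X_{M,M'}(v^2)\,1_X,\qquad
f\cdot g=v^{\langle d,d'\rangle}f\circ g\quad(f\in\cH_d,\ g\in\cH_{d'}).$$
By Ringel's theorem \cite{R3,R4}, $(\cH,\cdot)$ is isomorphic to $U_v(\g)^+$, with
Chevalley generators $e_i=1_{S_i}$. The bar automorphism is the ring automorphism
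of $(\cH,\cdot)$ with $\overline v=v^{-1}$ and $\overline{e_i}=e_i$. It preserves
each $\cH_d$. As in \cite{CR}, the PBW basis and the coefficients $\Omega_{M,N}$
are given by
$$e_M=v^{\dim\End M-|d|}\,1_M,\qquad
\overline{e_M}=\sum_Nv^{\dim\End N-\dim\End M}\,\Omega_{M,N}\,e_N.$$

\subsection{}
For a word $w=(i_1,\ldots,i_n)$, put $p_w=e_{i_n}\circ\cdots\circ e_{i_1}$,
extended by zero to the other dimension types. Then $p_w(X)$ lies in $\Z[v^2]$,
and its value at $v^2=q$ is $P_w(X)$. We record two identities.

First, let $w(d)$ be a word of weight $d$ in which equal letters are consecutive,
and in which $j$ precedes $i$ whenever there is an arrow $i\to j$. Every flag of
graded subspaces of type $w(d)$ is stable under every point of $R_d$. Hence
\begin{equation}\label{constant}
p_{w(d)}=\pi_d\one_d,\qquad
\pi_d=\prod_i\prod_{m=1}^{d_i}(1+v^2+\cdots+v^{2m-2}).
\end{equation}
Second, let $M=M'\oplus M''$ be as in Lemma \ref{split}. By (i), a representation
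with subrepresentation $M''$ and quotient $M'$ is isomorphic to $M$, and $M''$ is
the only subrepresentation of $M$ in its isoclass. Hence
\begin{equation}\label{product}
1_M=1_{M'}\circ1_{M''}.
\end{equation}

Let $A\subset\Q(v)$ be the ring generated by $v^{\pm2}$ and all $\pi_d^{-1}$. Its
elements can be evaluated at $v^2=q$ for every prime power $q$.

\begin{lemma}\label{span}
Each $1_M$ is an $A$-linear combination of the $p_w$.
\end{lemma}

\begin{proof}
The $A$-span of the $p_w$ is closed under $\circ$. By induction on $|d|$ and
\eqref{product}, it contains $1_M$ for all non-rigid $M$ of dimension type $d$. It
contains $\one_d$ by \eqref{constant}, hence also the one remaining $1_M$.
\end{proof}

\subsection{}
Define an operator $D$ on $\cH_d$ by
$$(Df)(N)=v^{2\langle d,d\rangle-2|d|}\ \overline{\overline f(N)}.$$
Since two bars occur, $D$ is $\Q(v)$-linear. The definitions give
$\overline{1_M}(N)=v^{2\dim\End N-2|d|}\,\Omega_{M,N}$, so that by (a)
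\begin{equation}\label{DM}
(D1_M)(N)=v^{-2\dim\Ext^1(N,N)}\ \overline{\Omega_{M,N}}.
\end{equation}
For $w$ of weight $d$, we have $e_{i_n}\cdots e_{i_1}=v^{r}p_w$, where
$r=\sum_{a<b}\langle i_b,i_a\rangle=\langle d,d\rangle-|d|-h(w)$. This monomial is
fixed by the bar automorphism. Thus $\overline{p_w}=v^{2r}p_w$, and
\begin{equation}\label{Dw}
(Dp_w)(N)=v^{2h(w)}\ \overline{p_w(N)}.
\end{equation}

\begin{lemma}\label{rigid}
If $X$ is rigid, then $v^{2h(w)}\,\overline{p_w(X)}=p_w(X)$ for every word $w$.
\end{lemma}

\begin{proof}
Let $d=\udim X$; both sides vanish unless $w$ has weight $d$. By \eqref{Dw}, it
suffices to prove $(Df)(X)=f(X)$ for all $f\in\cH_d$. We check this on the basis
formed by $p_{w(d)}$ and the $1_M$ with $M$ non-rigid.

No arrow goes from an earlier to a later letter of $w(d)$, so
$h(w(d))=\sum_i\binom{d_i}{2}$. This is the degree in $v^2$ of the palindromic
polynomial $\pi_d$. Hence \eqref{constant} and \eqref{Dw} settle the case
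$f=p_{w(d)}$.

For $M$ non-rigid, \eqref{product} shows that $1_M$ lies in the bar-stable subspace
$\cH_{\udim M'}\cdot\cH_{\udim M''}$. By Lemma \ref{split} (ii), all functions in
this subspace vanish at $X$. Hence $(D1_M)(X)=0=1_M(X)$.
\end{proof}

\begin{proposition}\label{reciprocity}
Let $N$ and $E_N$ be as in \ref{complement}, and let $w$ have weight $d$. Then the
value of $(Dp_w)(N)=v^{2h(w)}\,\overline{p_w(N)}$ at $v^2=q$ is $\mu(P_w;N+E_N)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{count} and \ref{slice} for the sign $-$, the identity
$$p_w(N)=\sum_cv^{2h^-(c)}\prod_sp_{w_{c,s}}(N_s)$$
holds whenever $v^2$ is a prime power, hence in $\Z[v^{\pm2}]$. Replace $v$ by
$v^{-1}$ and multiply by $v^{2h(w)}$. Using \eqref{pairs} and then Lemma
\ref{rigid}, we get
\begin{align*}
v^{2h(w)}\,\overline{p_w(N)}
&=\sum_cv^{2h^+(c)}\prod_sv^{2h(w_{c,s})}\,\overline{p_{w_{c,s}}(N_s)}\\
&=\sum_cv^{2h^+(c)}\prod_sp_{w_{c,s}}(N_s).
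\end{align*}
By Lemmas \ref{count} and \ref{slice} for the sign $+$, the last sum takes the
value $\mu(P_w;N+E_N)$ at $v^2=q$.
\end{proof}

\subsection{}
The theorem of Caldero and Reineke now follows by linearity. In \cite{CR}, the
space $E_N$ is identified with its translate $N+E_N$, so that the set below is
written there as $E_N\cap\cO_M$.

\begin{theorem}\label{main}
Let $q$ be any prime power, let $M,N\in R_d$ be representations over $\F_q$, and
let $E_N$ be any graded complement of $T_N$ in $R_d$. Then
$\overline{\Omega_{M,N}}$ belongs to $\Z[v^2]$, and
$$\overline{\Omega_{M,N}}\,\big|_{v^2=q}=|(N+E_N)\cap\cO_M|.$$
\end{theorem}

\begin{proof}
By Lemma \ref{span}, we can write $1_M=\sum_wa_wp_w$, with $a_w\in A$ and $w$ of
weight $d$. Denote by $a_w(q)$ the value of $a_w$ at $v^2=q$. Then
$\sum_wa_w(q)P_w$ is the characteristic function of $\cO_M$. The element
$(D1_M)(N)=\sum_wa_w\,(Dp_w)(N)$ lies in $A$, and by Proposition
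\ref{reciprocity} its value at $v^2=q$ is
$$\sum_wa_w(q)\,\mu(P_w;N+E_N)=\frac{|(N+E_N)\cap\cO_M|}{q^{\dim\Ext^1(N,N)}}.$$
Comparison with \eqref{DM} shows that $\overline{\Omega_{M,N}}\in A$ and proves the
formula.

Elements of $A$ have monic denominators. So we can write
$\overline{\Omega_{M,N}}=g+r/b$ with $g,r,b\in\Z[v^2]$ and $\deg r<\deg b$, where
$b$ vanishes at no prime power. By the formula, the value of $r/b$ at every prime
power $q$ is an integer. It tends to $0$ as $q$ grows, and therefore $r=0$.
\end{proof}

We end with an illustration of Proposition \ref{reciprocity}. Take $Q=(1\to2)$ and
$d_1=d_2=2$, and let $N$ be the matrix $\operatorname{diag}(1,0)$. The slice
consists of the matrices $\operatorname{diag}(1,x)$. For $w=(2,1,2,1)$, we have
$h(w)=1$, and $P_w$ equals $2q+1$ in rank one and $q+1$ in rank two. Its mean over
the slice is
$$\frac{(2q+1)+(q-1)(q+1)}{q}=q+2=q\,(2q^{-1}+1).$$

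\end{document}
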